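\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\intx{\mathring{X}}
\def\p{\partial}
\def\la{\lambda}
\def\ka{\kappa}
\def\eps{\varepsilon}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\Op{\operatorname{Op}}
\def\lan{\langle}
\def\ran{\rangle}
\def\mcd{\mathcal{D}}
\def\mcn{\mathcal{N}}
\def\mcr{\mathcal{R}}
\def\mcv{\mathcal{V}}
\def\mcx{\mathcal{X}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\bD{\mathbf{D}}
\def\bE{\mathbf{E}}
\def\bG{\mathbf{G}}
\def\bL{\mathbf{L}}
\def\ba{\mathbf{a}}
\def\bc{\mathbf{c}}
\def\be{\mathbf{e}}
\def\bff{\mathbf{f}}
\def\bk{\mathbf{k}}
\def\bn{\mathbf{n}}
\def\bz{\boldsymbol{\zeta}}

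\begin{document}
\title[A Short Proof of High Energy Resolvent Estimates]{A Short Proof of High Energy Resolvent Estimates on Conformally Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S\'a Barreto and Wang on resonance free strips and high energy resolvent estimates for non-trapping conformally compact manifolds with variable curvature at infinity. No parametrix is needed. We differentiate the equation until it becomes a triangular system which is dissipative near infinity, and we estimate this system by an integration by parts and a defect measure argument. The proof also improves the polynomial bound to $O(|\la|^{-1})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact $C^\infty$ manifold of dimension $n+1$ with boundary, let $\intx$ be its interior, and let $\rho$ be a boundary defining function. A metric $g$ on $\intx$ makes it a conformally compact manifold (CCM) if $\bar g=\rho^2g$ extends to a $C^\infty$ metric on $X$. Then $g$ is complete, and its sectional curvatures tend to $-\ka(y)^2$ at $y\in\p X$, where $\ka=|d\rho|_{\bar g}$ on $\p X$. We set
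\[
\ka_0=\min_{\p X}\ka,\qquad \ka_1=\max_{\p X}\ka .
\]
When $\ka$ is constant one speaks of an asymptotically hyperbolic manifold (AHM).

Let $\Delta_g\geq0$ be the Laplacian. The resolvent
\[
R(\la)=\Bigl(\Delta_g-\frac{\ka_0^2n^2}{4}-\la^2\Bigr)^{-1}
\]
is bounded on $L^2(X)=L^2(\intx,dg)$ if $\im\la>0$ and $\re\la\neq0$. Its meromorphic continuation is due to Mazzeo and Melrose \cite{MM} for AHM, see also Guillarmou \cite{Gui}, and to Borthwick \cite{Bor} for general CCM.

At high energies, estimates on the real axis were proved by Cardoso and Vodev \cite{CV}. Semiclassical parametrices were built by Melrose, S\'a Barreto and Vasy \cite{MSV} for perturbations of hyperbolic space, and by Wang \cite{Wa1} and Chen and Hassell \cite{CH} for non-trapping AHM. S\'a Barreto and Wang \cite{SW} treated variable curvature, and obtained polynomial bounds in strips of any width from a calculus of polyhomogeneous Lagrangian distributions on a blown-up space. Vasy \cite{Va} proved the bound $O(|\la|^{-1})$ without a parametrix for even AHM. Hora \cite{Ho} extended that method to metrics which are even to finite order, in strips whose width is limited by that order. Wang \cite{Wa2} obtained $O(|\la|^{-1})$ for simply connected AHM of non-positive curvature, and expected it to hold on all non-trapping AHM.

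A CCM is non-trapping if every geodesic tends to $\p X$ in both directions. To state the result, let
\[
\ell(\tau)=-\tau/\ka_0\ \text{ for }\tau\leq0,\qquad \ell(\tau)=-\tau/\ka_1\ \text{ for }\tau\geq0 .
\]

\begin{theorem}\label{main}
Let $(\intx,g)$ be a non-trapping CCM of dimension $n+1$, $n\geq1$. For every $M>0$ there is $K>0$ with the following property. Whenever $a+b\geq0$, the operator $\rho^aR(\la)\rho^b$ continues holomorphically from $\im\la\gg0$, as a bounded operator on $L^2(X)$, to the region
\[
|\re\la|>K,\qquad \im\la>-M,\qquad a,b>\ell(\im\la).
\]
For every $\delta>0$ there is $C=C(M,a,b,\delta)$ such that
\begin{equation}\label{est}
\|\rho^aR(\la)\rho^bf\|_{L^2(X)}\leq C|\la|^{-1}\|f\|_{L^2(X)}
\end{equation}
at all points of this region where $a,b\geq\ell(\im\la)+\delta$.
\end{theorem}

This is Theorem 1.1 of \cite{SW}, with $|\la|^{-1}$ in place of $|\la|^N$ and with one necessary correction. The condition printed there is $a,b>-\im\la/\ka_0$. It agrees with ours if $\im\la\leq0$, if $a,b\geq0$, or if $\ka$ is constant. In the remaining case, that of a negative exponent in the upper half plane, $\ka_0$ has to be replaced by $\ka_1$, as Remark \ref{sharp} shows. The number $\delta$ records the dependence of $C$ on the distance to the threshold, which is already visible when $a=b=0$ and $\im\la\downarrow0$. If $a,b>M/\ka_0$, one constant serves in the whole region. We do not discuss the application to trapping metrics in \cite{SW}.

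The idea of the proof can be seen on the hyperbolic half space. Let
\[
Z_\pm=x\p_x-\tfrac n2\pm i\la,\qquad P_k=-Z_-(Z_+-k)+x^2\Delta_y ,
\]
so that $P_0=\Delta_g-n^2/4-\la^2$. The indicial roots of $P_k$ are $\frac n2+i\la$ and $\frac n2-i\la+k$. For $k=0$ their real parts change order when $\la$ crosses the real axis, but a large $k$ restores the order, and then $P_k$ is coercive on a weighted $L^2$ space. Now $(Z_+-2)P_0=P_2Z_+$, so differentiating the equation increases $k$. On a general CCM this identity has error terms. We absorb them by also taking $x\p_yu$ and $\la xu$ as unknowns, and the resulting system is triangular at $\p X$.

The closest earlier argument is that of Warnick \cite{War}, which builds on the red-shift commutation of Dafermos and Rodnianski \cite{DR}. Warnick commutes an equation with vector fields, and uses the relations among the new unknowns to improve the first order terms of the resulting system. We borrow both devices. His argument, like Vasy's, needs coefficients that are smooth in $x^2$, and so applies to even AHM. What allows us to treat every CCM is the triangular structure and the factorization in Lemma \ref{factor}. The argument by contradiction in Section \ref{high} follows Burq \cite{Bu}.

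We use no result from scattering theory on CCM, not even the continuation at fixed energy. The outside tools are elliptic regularity, Fredholm theory and the basic properties of semiclassical defect measures. The non-trapping assumption enters only in Section \ref{high}.

\section{The Laplacian near the boundary and operator spaces}

Complex conjugation exchanges $R(\la)$ and $R(-\bar\la)$, so we work in
\[
\Omega=\{\la:\ \re\la>K_0\},\qquad K_0=n\ka_1/2 .
\]
Let $x\leq1$ be a boundary defining function equal to the $\bar g$-distance to $\p X$ near $\p X$. The function $\omega=\rho/x$ is smooth and positive on $X$, so we may replace $\rho$ by $x$ in Theorem \ref{main}. We have $\omega=\ka$ on $\p X$, and in a collar $[0,\eps)_x\times\p X_y$,
\[
g=\frac{dx^2+H(x)}{\omega^2x^2},
\]
with $H(x)$ a smooth family of metrics on $\p X$.

Let $\mcv_0$ be the space of smooth vector fields vanishing on $\p X$. Choose real generators $V_0,Y_1,\dots,Y_r$ of $\mcv_0$ over $C^\infty(X)$ such that, near $\p X$, $V_0=x\p_x$ and each $Y_j$ is $x$ times a vector field on $\p X$. Put $\vartheta=V_0-n/2$. The adjoint of $\vartheta$ in $L^2(X)$ is $-\vartheta+O(x)$, where the error is a function.

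Extend $n^2(\ka^2-\ka_0^2)/4$ to $q\in C^\infty(X)$, with $0\leq q\leq n^2(\ka_1^2-\ka_0^2)/4$. On $\Omega$ we have $|q/\la^2|\leq1-\ka_0^2/\ka_1^2<1$, and we define
\[
\mu=\frac{\la}{\omega}\Bigl(1-\frac q{\la^2}\Bigr)^{1/2},\qquad Z_\pm=\vartheta\pm i\mu,\qquad
P=\omega^{-2}\Bigl(\Delta_g-\frac{\ka_0^2n^2}4-\la^2\Bigr).
\]
Since $\Delta_g=\rho^2\Delta_{\bar g}+(n-1)\rho\lan d\rho,d\,\cdot\,\ran_{\bar g}$, near $\p X$ we have
\begin{equation}\label{collar}
P=-\vartheta^2-\mu^2+x^2\Delta_H+x(V+v),\qquad V\in\mcv_0,\ v\in C^\infty(X),
\end{equation}
where $V$ and $v$ do not depend on $\la$.

\begin{lemma}\label{roots}
For $\la\in\Omega$ we have $\im\mu\geq-\ell(\im\la)$ on $\p X$. For every $k\in\mathbb R$ there is $c>0$ such that $|k-2i\mu|\geq c|\la|$ on $\Omega\times X$.
\end{lemma}

\begin{proof}
Write $\la=\sigma+i\tau$ and $\omega\mu=\alpha+i\beta$. Then $\alpha>0$, $\alpha\beta=\sigma\tau$ and $\alpha^2-\sigma^2\tau^2/\alpha^2=\sigma^2-\tau^2-q$. The left side of the last equation increases with $\alpha$, so $\sigma^2-q\leq\alpha^2\leq\sigma^2$. In particular $\alpha\geq n\ka_0/2$, and the second claim follows from $|k-2i\mu|\geq\max(2\re\mu,\,2|\mu|-|k|)$. On $\p X$ we have $q\leq\sigma^2(1-\ka_0^2/\ka^2)$, hence $\ka_0\sigma/\ka\leq\alpha\leq\sigma$. Therefore $\im\mu=\sigma\tau/(\ka\alpha)$ lies between $\tau/\ka$ and $\tau/\ka_0$.
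\end{proof}

Let $\theta$ be the reciprocal of a positive integer, and let $t=x^\theta$. The choice $\theta=1$ would give resonance free strips. Other values serve only to reach all the weights in Theorem \ref{main}.

Let $\mcd^0$ be the ring of functions on $\Omega\times\intx$ which are holomorphic in $\la$ and smooth on $\intx$, and which are smooth in $(t,y)$ up to $\p X$, each derivative being bounded uniformly in $\la$. It contains $C^\infty(X)$, $1/\la$, $\mu-\la/\omega$ and, by Lemma \ref{roots}, $\la/(k-2i\mu)$. Let $\mcd^m$ be the span over $\mcd^0$ of the products of at most $m$ factors taken from $\mcv_0\cup\{\la\}$. Thus $\la$ counts as one derivative, $Z_\pm\in\mcd^1$ and $P\in\mcd^2$.

Since $x\p_x=\theta t\p_t$, the fields in $\mcv_0$ map $\mcd^0$ into $t\mcd^0$. Hence
\begin{equation}\label{calc}
[\mcd^j,\mcd^m]\subset\mcd^{j+m-1},\qquad[\mcd^0,\mcd^m]\subset t\mcd^{m-1}.
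\end{equation}
Conjugation by a real power of $x$ changes an element of $\mcd^m$ by an element of $\mcd^{m-1}$. In particular $t\mcd^m=\mcd^mt$. An element of $\mcd^m$ which vanishes near $\p X$ belongs to $t\mcd^m$, so a congruence modulo $t\mcd^m$ between elements of $\mcd^m$ need only be checked near $\p X$.

Define $S\in\mcd^2$ by
\[
P=-Z_-Z_++S .
\]
By \eqref{collar}, $S\equiv x^2\Delta_H$ modulo $t\mcd^1$ near $\p X$. There $[x\p_x,Y_j]=Y_j$ and $[x\p_x,x^2\Delta_H]=2x^2\Delta_H+x^3\p_x(\Delta_H)$. With \eqref{calc} this gives
\begin{equation}\label{comm}
\begin{aligned}
&tZ_\pm t^{-1}\equiv Z_\pm-\theta,\quad tY_jt^{-1}\equiv Y_j&&\mod t\mcd^0,\\
&[Z_+,Z_-]\equiv0,\quad[Z_\pm,Y_j]\equiv Y_j,\quad tSt^{-1}\equiv S&&\mod t\mcd^1,\\
&[Z_+,S]\equiv2S,\quad[Y_j,S]\equiv0&&\mod t\mcd^2 .
\end{aligned}
\end{equation}

We write $\|\cdot\|$ for the norm of $L^2=L^2(X)$, and give the Sobolev space $H^m$ of $g$ the norm
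\[
\|u\|_m^2=\sum_{j=0}^m|\la|^{2(m-j)}\|\nabla^ju\|^2 .
\]
Elements of $\mcd^m$ are bounded from $H^{m+j}$ to $H^j$, uniformly in $\la$. As $g$ has bounded geometry, $C_c^\infty(\intx)$ is dense in $H^m$, and $\Delta_g+|\la|^2:H^{m+2}\to H^m$ is an isomorphism, see \cite{Sh}. Moreover
\begin{equation}\label{ell}
\|u\|_{m+2}\leq C_m\|(\Delta_g+|\la|^2)u\|_m,\qquad|\la|\geq K_0 .
\end{equation}

\section{The construction of the triangular systems}

Scalar operators act on vectors componentwise. Congruences between matrices are understood entry by entry.

\begin{definition}
Let $\mcn$ be the set of square matrices over $\mcd^1$ whose entries on and above the diagonal belong to $t\mcd^1$. A \emph{system of type $k$} is a matrix of operators
\[
\bP=P+\bk Z_-+\bL,
\]
where $\bL\in\mcn$ and $\bk$ is a constant real diagonal matrix with diagonal entries $k_j\geq k$.
\end{definition}

For example, $P$ is a system of type $0$. The main result of this section is purely algebraic.

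\begin{prop}\label{prolong}
For every integer $J\geq0$ there are a system $\bP$ of type $J\theta$ and columns $\bD$, $\bE$ with entries in $\mcd^J$ such that
\[
\bP\bD=\bE P,
\]
and the first entry of $\bD$ is $(\la t)^J$.
\end{prop}

It follows by induction from Lemma \ref{step} below. We first factor the radial part of a system.

\begin{lemma}\label{factor}
For every system $\bP$ there are strictly lower triangular matrices $\bn,\bc,\ba_1,\dots,\ba_r$ over $\mcd^0$ such that, with $A=Z_+-\bk-\bn$ and $B=Z_-+\bc$,
\begin{equation}\label{fac}
\bP\equiv-BA+S+\sum_j\ba_jY_j\mod t\mcd^1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $Z_+$, $\la$ and the $Y_j$ span $\mcd^1$ over $\mcd^0$, we can write
\[
\bP\equiv-Z_-(Z_+-\bk)+S+\be Z_++\la\bff+\sum_j\ba_jY_j\mod t\mcd^1,
\]
with $\be,\bff,\ba_j$ strictly lower triangular over $\mcd^0$. On the other hand, $Z_-=Z_+-2i\mu$ gives
\[
-BA\equiv-Z_-(Z_+-\bk)+(\bn-\bc)Z_+-2i\mu\bn+\bc(\bk+\bn).
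\]
So it suffices to put $\bc=\bn-\be$ and solve
\[
\bn(\bk-2i\mu)=\la\bff+\be\bk+\be\bn-\bn^2 .
\]
The $(i,j)$ entry of the right side involves only entries of $\bn$ which are closer to the diagonal than $(i,j)$. We can therefore solve one subdiagonal at a time. The solution has entries in $\mcd^0$ because $\la/(k_j-2i\mu)\in\mcd^0$.
\end{proof}

\begin{lemma}\label{step}
Let $\bP$ be a system of type $k$. There are a system $\bP'$ of type $k+\theta$ and rectangular matrices $\bD'$, $\bE'$ over $\mcd^1$ such that $\bP'\bD'=\bE'\bP$, and the first row of $\bD'$ is $(\la t,0,\dots,0)$.
\end{lemma}

\begin{proof}
Let $A$, $B$ be as in Lemma \ref{factor} and let $T=\la t$. If $U=(U_1,\dots,U_N)$ is the unknown of $\bP$, the new unknowns will be $TU$, $AU$ and $Y_1U,\dots,Y_rU$. Let $\mcr$ be the set of operators
\[
\bG T+\bL_0A+\sum_j\bL_jY_j,\qquad\bL_0,\dots,\bL_r\in\mcn,\quad\bG\text{ any matrix over }\mcd^1 .
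\]
Since $V_0-A$ is $\la$ times a matrix over $\mcd^0$, every matrix over $\mcd^2$ has the form $\bG\la+\bG_0A+\sum\bG_jY_j$, with coefficients over $\mcd^1$. Multiplying by $t$ shows that
\begin{equation}\label{absorb}
\text{every matrix over }t\mcd^2\text{ belongs to }\mcr .
\end{equation}
For real $\alpha$ let $\bP_\alpha=P+(\bk+\alpha)Z_-$. Both $-B(A-\alpha)+S$ and $-(A-\alpha)B+S$ belong to $\bP_\alpha+\mcn$. We now multiply \eqref{fac} on the left by $A-2$, by $Y_i$ and by $T$, and use \eqref{calc} and \eqref{comm}.

Modulo $t\mcd^2$ we have $(A-2)S\equiv SA$, and so
\[
(A-2)\bP\equiv\bigl(-(A-2)B+S\bigr)A+\sum_j(A-2)\ba_jY_j .
\]
Each $(A-2)\ba_j$ is strictly lower triangular. By \eqref{absorb},
\begin{equation}\label{rowA}
(A-2)\bP\in\bP_2A+\mcr .
\end{equation}

Again modulo $t\mcd^2$, we have $Y_iS\equiv SY_i$ and $Y_iBA\equiv(B-1)Y_iA\equiv B(A-1)Y_i-Y_iA$. Each $Y_i\ba_j$ is strictly lower triangular, so
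\begin{equation}\label{rowY}
Y_i\bP\in\bP_1Y_i+Y_iA+\mcr .
\end{equation}

Finally, modulo $t\mcd^1$,
\[
t\bP t^{-1}\equiv-B(A-\theta)+S+\sum_j\ba_jY_j+\theta\,tAt^{-1}.
\]
Multiplying on the right by $T$ gives
\begin{equation}\label{rowT}
T\bP\in(\bP_\theta+\mcn)T+\theta TA .
\end{equation}

Let $\bD'$ consist of the blocks $T,A,Y_1,\dots,Y_r$, and $\bE'$ of the blocks $T,A-2,Y_1,\dots,Y_r$. Then \eqref{rowA}--\eqref{rowT} say that $\bE'\bP=\bP'\bD'$ for a square matrix $\bP'$. List the new unknowns, and the equations with them, in the order
\begin{gather*}
TU_1,\dots,TU_N,\\
(AU)_1,Y_1U_1,\dots,Y_rU_1,\quad\dots,\quad(AU)_N,Y_1U_N,\dots,Y_rU_N .
\end{gather*}
In \eqref{rowT} the coefficient $\theta T$ of $A$ belongs to $t\mcd^1$. In \eqref{rowA} and \eqref{rowY} the terms $\bG T$ act on unknowns that come earlier in the list. The same is true of the term $Y_iA$, and of the strictly lower triangular parts of all coefficients in $\mcn$. Apart from the diagonal operators $\bP_\theta$, $\bP_2$ and $\bP_1$, all other coefficients belong to $t\mcd^1$. Since $\theta\leq1$, $\bP'$ is a system of type $k+\theta$.
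\end{proof}

\section{The systems at fixed energy}

In this section and the next, $\bP$ is a system of type $k$ and $b$ is real. We regard $\bP$ as a holomorphic family of operators $x^bH^2\to x^bL^2$.

\begin{lemma}\label{upper}
There is $\tau_1>0$ such that, for $\la\in\Omega$ with $\im\la\geq\tau_1$, $\bP$ is invertible and $\|x^{-b}\bP^{-1}x^b\|\leq C|\la|^{-1}$.
\end{lemma}

\begin{proof}
We have $\omega^2x^{-b}\bP x^b=\Delta_g-\la^2+\bG$, with $\bG$ a matrix over $\mcd^1$. The identity
\[
\re\lan(\Delta_g-\la^2)w,-i\la w\ran=\im\la\,\|w\|_1^2
\]
shows that $\|(\Delta_g-\la^2)^{-1}f\|_1\leq\|f\|/\im\la$. Hence $\|\bG(\Delta_g-\la^2)^{-1}\|\leq1/2$ for large $\im\la$, and a Neumann series gives the result.
\end{proof}

From now on we suppose that $\tau_0\in\mathbb R$ satisfies
\begin{equation}\label{gap}
b>\ell(\tau_0),\qquad k-b>\ell(\tau_0),
\end{equation}
and we put $\Omega_{\tau_0}=\{\la\in\Omega:\im\la>\tau_0\}$. The next lemma says that $\bP$ is dissipative outside a compact set.

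\begin{lemma}\label{garding}
Let $\tau_1>\tau_0$ and $\bz=\bk-2i\mu$. There are a constant invertible diagonal matrix $\Gamma$ and a real function $\gamma\in C^\infty(X)$, equal to a positive constant near $\p X$, such that $\bQ=\Gamma x^{-b}\bP x^b\Gamma^{-1}$ satisfies
\begin{equation}\label{G}
\re\lan\bQ W,\bz W\ran\geq\int\gamma\,\bigl(|\nabla W|^2+|\la W|^2\bigr)\,dg
\end{equation}
for all $W\in H^2$ and all $\la\in\Omega$ with $\tau_0\leq\im\la\leq\tau_1$.
\end{lemma}

\begin{proof}
We may assume that $W\in C_c^\infty(\intx)$. Consider first a scalar function $w$ supported in $\{x<\eps\}$. Fix $j$ and let
\[
F_-=\vartheta+b-i\mu,\qquad F_+=-\vartheta+k_j-b-i\mu,\qquad\zeta=F_-+F_+=k_j-2i\mu .
\]
Modulo $t\mcd^1$, the operators $F_-$ and $F_+$ commute and
\[
Q_j:=x^{-b}(P+k_jZ_-)x^b\equiv F_-F_++x^2\Delta_H .
\]
Also $\frac12(F_\pm+F_\pm^*)=d_\pm+O(x)$, where
\[
d_-=b+\im\mu,\qquad d_+=k_j-b+\im\mu,\qquad d_-+d_+=\re\zeta .
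\]
In the present range of $\la$, $\im\mu$ is bounded together with its derivatives. So Lemma \ref{roots} and \eqref{gap} give $d_\pm\geq c>0$ near $\p X$.

Write $\zeta w=F_+w+F_-w$. Pair $F_-F_+w$ with the first summand and $F_+F_-w$ with the second, and integrate by parts in $y$ in the term $x^2\Delta_H$. Since $x\,d_y\zeta=O(x|\la|)$, the result is
\[
\re\lan Q_jw,\zeta w\ran=\int\Bigl(d_-|F_+w|^2+d_+|F_-w|^2+(d_-+d_+)|x\,d_yw|_H^2\Bigr)dg+O(\eps^\theta)\|w\|_1^2 .
\]
By Lemma \ref{roots}, $c|\la w|\leq|\zeta w|\leq|F_+w|+|F_-w|$. Also $|x\p_xw|\leq|F_-w|+C|\la w|$. The integral is therefore at least $c_0\|w\|_1^2$, with $c_0>0$ independent of small $\eps$.

Let $\Gamma=\operatorname{diag}(\eta,\eta^2,\dots,\eta^N)$, with $0<\eta<1$. Conjugation by $\Gamma$ multiplies each entry of $\bL$ below the diagonal by at most $\eta$, and the other entries remain in $t\mcd^1$. Thus, for $W$ supported in $\{x<\eps\}$,
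\[
\re\lan\bQ W,\bz W\ran\geq(c_0-C\eta-C_\eta\eps^\theta)\|W\|_1^2\geq\tfrac12c_0\|W\|_1^2,
\]
if we fix first $\eta$ and then $\eps$ small enough.

For arbitrary $W$ we have $\re\lan\bQ W,\bz W\ran\geq-C\|W\|_1^2$. Indeed, let $\sigma=\re\la$. Then $\bQ-\omega^{-2}(\Delta_g-\sigma^2)$ is uniformly bounded from $H^1$ to $L^2$, and $\bz+2i\sigma/\omega$ is bounded together with its gradient. After an integration by parts, the only term which is not $O(\|W\|_1^2)$ is $2i\sigma\int\omega^{-3}(|\nabla W|^2-\sigma^2|W|^2)\,dg$, and this is imaginary.

Now choose smooth real functions with $\chi_0^2+\chi_1^2=1$, where $\chi_0$ is supported in $\{x<\eps\}$ and $\chi_1\in C_c^\infty(\intx)$. Then
\[
\lan\bQ W,\bz W\ran=\sum_i\lan\bQ\chi_iW,\bz\chi_iW\ran-\sum_i\lan[\bQ,\chi_i]W,\bz\chi_iW\ran .
\]
The commutators have entries in $\mcd^1$ with compact support in $\intx$. So the two preceding estimates give \eqref{G}.
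\end{proof}

\begin{prop}\label{fredholm}
Under \eqref{gap}, $\bP:x^bH^2\to x^bL^2$ is Fredholm of index zero for all $\la\in\Omega_{\tau_0}$, and $\bP^{-1}$ is meromorphic there.
\end{prop}

\begin{proof}
For fixed $\la$, \eqref{G} and \eqref{ell} give
\[
\|W\|_2\leq C\|\bQ W\|+C\|\chi W\|_1
\]
for some $\chi\in C_c^\infty(\intx)$. Multiplication by $\chi$ is compact from $H^2$ to $H^1$, so $\bP$ has closed range and finite dimensional kernel. The index of such operators is locally constant \cite[Chapter IV, \S5]{Ka}. It vanishes for large $\im\la$ by Lemma \ref{upper}, hence on all of $\Omega_{\tau_0}$. A holomorphic family of Fredholm operators on a connected set which is invertible at one point has a meromorphic inverse \cite[Appendix C]{DZ}.
\end{proof}

\section{The systems at high energy}\label{high}

\begin{prop}\label{nontrap}
Suppose that $(\intx,g)$ is non-trapping and that \eqref{gap} holds. Then, for all $\la\in\Omega_{\tau_0}$ outside a bounded set, $\bP$ is invertible and
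\[
\|x^{-b}\bP^{-1}x^b\|\leq C|\la|^{-1}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{upper} and Proposition \ref{fredholm}, it suffices to prove that $\|W\|_1\leq C\|\bQ W\|$ when $\tau_0\leq\im\la\leq\tau_1$ and $\re\la$ is large. If this fails, there are sequences $\la$ and $W$ such that $h=1/\re\la\to0$ and
\begin{equation}\label{seq}
h\|W\|_1=1,\qquad h\|\bQ W\|\to0 .
\end{equation}
We have $h^2\bQ=\omega^{-2}(h^2\Delta_g-1)+h\bG_h$, where $\bG_h$ is a matrix of first order semiclassical differential operators, with coefficients bounded in $C^\infty$. Hence $\|(h^2\Delta_g-1)W\|=O(h)$, and $h^2\|W\|_2=O(1)$ by \eqref{ell}.

After passing to a subsequence, $W$ has a defect measure \cite[\S E.3]{DZ}. This is a measure $\nu\geq0$ on $T^*\intx$ such that
\[
\lan\Op_h(\phi)W,W\ran\to\int\phi\,d\nu,\qquad\phi\in C_c^\infty(T^*\intx),
\]
where $\Op_h(\phi)$ is a scalar semiclassical quantization with compactly supported kernel. Its mass is at most $1$, and it is supported in the unit cosphere bundle $S^*\intx$ because $(h^2\Delta_g-1)W\to0$. We claim that $\nu=0$.

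Let $\phi$ be real, $\Phi=\Op_h(\phi)$ and $p=\omega^{-2}(|\xi|_g^2-1)$. Since $\Phi$ is scalar, $[\bG_h,\Phi]=O(h)$. So, in $L^2$,
\[
h\bQ\Phi W=-i\Op_h(H_p\phi)W+o(1),\qquad h\bz\Phi W=-2i\omega^{-1}\Phi W+o(1).
\]
Apply \eqref{G} to $\Phi W$, multiply by $h^2$ and pass to the limit. With $\mcx=\omega^{-1}H_p$ we obtain
\begin{equation}\label{transport}
\int\bigl(\mcx(\phi^2)-2\gamma\phi^2\bigr)\,d\nu\geq0 .
\end{equation}
On $S^*\intx$, the field $\mcx$ is $2\omega^{-3}$ times the generator of the geodesic flow. In particular it is tangent to $S^*\intx$, its flow $\varphi_s$ there is complete, and \eqref{transport} holds for all real $\phi\in C_c^\infty(S^*\intx)$.

Fix such a $\phi$ and $L>0$, and set
\[
\phi_s=(\phi\circ\varphi_s)\exp\Bigl(\int_{s-L}^0\gamma\circ\varphi_v\,dv\Bigr),\qquad0\leq s\leq L .
\]
Then $\p_s\phi_s=\mcx\phi_s-\gamma\phi_s$. By \eqref{transport}, $\int\phi_s^2\,d\nu$ is non-decreasing in $s$, and therefore
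\[
\int\phi^2\exp\Bigl(2\int_{-L}^0\gamma\circ\varphi_v\,dv\Bigr)d\nu\leq\int(\phi\circ\varphi_L)^2\,d\nu\leq\sup\phi^2 .
\]
By non-trapping, each backward trajectory eventually stays in the region where $\gamma$ is a positive constant. So the exponential tends to infinity at every point as $L\to\infty$, and Fatou's lemma gives $\nu=0$.

The bound $h^2\|W\|_2=O(1)$ prevents mass from escaping to infinite frequency. Thus $\nu=0$ implies $\|\chi W\|\to0$ for every $\chi\in C_c^\infty(\intx)$. By the same bound, $\|h\nabla(\chi W)\|^2\leq\|h^2\Delta_g(\chi W)\|\,\|\chi W\|\to0$. Finally, apply \eqref{G} to $W$ itself and multiply by $h^2$. By \eqref{seq}, the left side tends to zero, while the right side tends to the positive value of $\gamma$ at $\p X$. This is a contradiction.
\end{proof}

\section{Resolvent estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a+b\geq0$, and let $\tau_0$ satisfy $a,b>\ell(\tau_0)$. Choose a rational number $k\in[0,a+b]$ with $k-b>\ell(\tau_0)$. One can take $k=0$ if $a+b=0$, and $k$ close to $a+b$ otherwise. Write $k=J\theta$, with $J$ and $1/\theta$ integers, and take $\bP,\bD,\bE$ from Proposition \ref{prolong}. Then \eqref{gap} holds. Let $\pi$ denote the projection of a vector onto its first component.

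\emph{The continuation.} For large $\im\la$, Lemma \ref{upper} applies both to $P$ and to $\bP$. The inverse of $P$ on $x^bL^2$ agrees with its inverse on $L^2$, since one of these spaces contains the other. If $f\in x^bH^J$, then $u=R(\la)f$ belongs to $x^bH^{J+2}$ by elliptic regularity. Hence $\bD u\in x^bH^2$ and $\bP\bD u=\bE\,\omega^{-2}f$. The first entry of $\bD u$ is $\la^Jx^ku$, so
\begin{equation}\label{rep}
R(\la)f=\la^{-J}x^{-k}\pi\bP^{-1}\bE\,\omega^{-2}f .
\end{equation}

To remove the smoothness assumption on $f$, let $G=R(is)$ with $s>0$. The operator $x^{-b}G^{-1}x^b$ differs from $\Delta_g+s^2$ by a first order operator independent of $s$. By \eqref{ell} and a Neumann series, there is $s_0$ such that, for $s\geq s_0$,
\begin{equation}\label{smooth}
\|x^{-b}G^jf\|_{2j}\leq C\|x^{-b}f\|,\qquad j\leq J,
\end{equation}
where the norms are taken with $s$ in place of $|\la|$. Iterating the identity $R(\la)=G+(\la^2+s^2)R(\la)G$ and using \eqref{rep}, we obtain
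\begin{equation}\label{formula}
R(\la)=\sum_{j=1}^J(\la^2+s^2)^{j-1}G^j+(\la^2+s^2)^J\la^{-J}x^{-k}\pi\bP^{-1}\bE\,\omega^{-2}G^J .
\end{equation}
By Proposition \ref{fredholm}, the right side is meromorphic in $\Omega_{\tau_0}$ as an operator from $x^bL^2$ to $x^{b-k}L^2\subset x^{-a}L^2$. It continues $R(\la)$, and therefore does not depend on $s$.

\emph{The estimate.} At a given point $\la$ we may take $s=s_0|\la|/K_0$. Then \eqref{smooth} gives $\|x^{-b}G^jx^b\|\leq C|\la|^{-2j}$ and $\|x^{-b}\bE\,\omega^{-2}G^Jx^b\|\leq C|\la|^{-J}$. By \eqref{formula} and Proposition \ref{nontrap},
\begin{equation}\label{large}
\|x^aR(\la)x^b\|\leq C|\la|^{-2}+C\|x^{-b}\bP^{-1}x^b\|\leq C|\la|^{-1}
\end{equation}
for all $\la\in\Omega_{\tau_0}$ outside a bounded set, and there are no poles outside this set.

\emph{The choice of $K$.} A point is a pole of $x^aR(\la)x^b$ only if it is a pole of $\lan R(\la)f_1,f_2\ran$ for some $f_1,f_2\in C_c^\infty(\intx)$, because such functions are dense. These matrix elements do not depend on $a$, $b$ or $\tau_0$. Apply \eqref{large} once, with $\tau_0=-M-1$ and $a=b=\ell(\tau_0)+1$. This gives $K>K_0$ such that all the matrix elements are holomorphic near $\{\re\la\geq K,\ \im\la\geq-M\}$. Hence $x^aR(\la)x^b$ has no poles in this set, for any admissible $a$, $b$ and $\tau_0$. This proves the holomorphy, with $K$ independent of the weights.

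Given $\delta>0$, choose $\tau_0$ with $\ell(\tau_0)=\min(a,b)-\delta/2$. The set
\[
\{\re\la\geq K,\ \im\la\geq-M,\ \ell(\im\la)\leq\min(a,b)-\delta\}
\]
is closed in $\mathbb C$, lies in $\Omega_{\tau_0}$ and contains no pole. So \eqref{est} follows from \eqref{large} outside a compact part of it, and from continuity on that part.
\end{proof}

\begin{remark}\label{sharp}
We show that $\ka_1$ cannot be replaced by a smaller number in the definition of $\ell$. Let $\tau>0$, $a<-\tau/\ka_1$ and $b\in\mathbb R$. Let $\la\in\Omega$ have imaginary part $\tau$, and write $\mu_0=\mu|_{\p X}$. By \eqref{collar}, $P$ maps
\[
x^{\frac n2-i\mu_0(y)+j}(\log x)^mc(y),\qquad c\in C^\infty(\p X),
\]
to $-j(j-2i\mu_0)$ times the same function, plus terms with a lower power of $\log x$ or a higher power of $x$. This factor vanishes for $j=0$, and vanishes nowhere for $j\geq1$. Adding finitely many such terms with $j\geq1$ to $x^{\frac n2-i\mu_0}$, and cutting off to the collar, we obtain
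\[
u=x^{\frac n2-i\mu_0}(1+o(1))\ \text{ as }x\to0,\qquad f=\omega^2Pu\in L^2\cap x^bL^2 .
\]
Since $\im\mu_0>0$, we have $u\in H^2$ and so $u=R(\la)f$. As $\re\la\to\infty$, $\im\mu_0\to\tau/\ka$. Hence, for large $\re\la$, $a+\im\mu_0<0$ on an open subset of $\p X$, and $x^au\notin L^2$. Thus $\rho^aR(\la)\rho^b$ is unbounded.
\end{remark}

\end{document}
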